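\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\DD{\mathcal{D}}
\def\dd{\mathrm{d}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\newcommand{\LL}[1]{\ensuremath{(\mathrm{L}_{#1})}}
\newcommand{\TT}[1]{\ensuremath{(\mathrm{T}_{#1})}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Optimal offspring conditions for the asymptotic expansions
of additive measures of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
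\maketitle

\begin{abstract}
Let $\mu_t^\theta$, $\|\theta\|<\sqrt2$, be the additive measures of a branching Brownian motion in $\R^d$ with offspring law $(p_k)$. Hou, Ren and Song proved almost sure expansions of order $m$ in the central and local limit theorems for $\mu^\theta_t$, assuming $\sum_k k(\log k)^{1+\lambda}p_k<\infty$ for a $\lambda$ larger than $d(3m+5)$. We show that, in the non-degenerate case $\sum_k k(\log k)p_k<\infty$, each of these expansions holds if and only if
\[
\sum_{k>n}kp_k=o\big((\log n)^{-1-m/2}\big),
\]
and we identify the term that appears when this condition fails. We also give necessary and sufficient conditions, which now depend on $d$, for the expansions to hold locally uniformly in $\theta$. Finally, we characterize the $L^1$ convergence of the martingales that produce the coefficients. This settles a question about the subcritical derivative martingale.
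\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In a branching random walk on $\R^d$ one starts from a single particle at the origin, and every particle is replaced in the next generation by an independent copy of a fixed point process, translated to its position. In the supercritical case, the particles of a late generation obey almost sure versions of the central and local limit theorems. For $d=1$ and independent displacements, Asmussen and Kaplan \cite{AK} proved these under the condition
\[
\LL{\rho}\qquad\qquad \sum_{k\ge2}k(\log k)^\rho p_k<\infty
\]
on the offspring law $(p_k)$, with $\rho>1$ and $\rho>3/2$ respectively. Biggins \cite{Big} treated exponentially tilted empirical measures. Under a moment of order $p>1$ he proved a local limit theorem for them, and showed that the additive martingales converge locally uniformly in the tilt.

Expansions of arbitrary order are known for some models. For branching Wiener processes, R\'ev\'esz, Rosen and Shi \cite{RRS} expanded the local limit theorem under a second moment. Gao and Liu \cite{GL} expanded the central limit theorem to order $m$ under \LL{1+\lambda} with $\lambda>3\max\{m+1,dm\}$. The lattice case is due to Gr\"ubel and Kabluchko \cite{GK}.

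This paper is about the continuous time model, branching Brownian motion. It starts from one particle at the origin. Particles move as independent standard Brownian motions in $\R^d$, and at rate $1$ each of them is replaced, at its current position, by an independent number of children distributed as $L$, where $\P(L=k)=p_k$. As in \cite{HRS}, we take $\E L=2$. Let $N(t)$ be the population at time $t$ and $\mathbf X_u(t)$ the position of $u\in N(t)$. The additive measure and the additive martingale with parameter $\theta\in\R^d$ are
\[
\mu_t^\theta:=e^{-(1+\frac{\|\theta\|^2}2)t}\sum_{u\in N(t)}e^{-\theta\cdot\mathbf X_u(t)}\delta_{\mathbf X_u(t)+\theta t},
\qquad W_t(\theta):=\mu_t^\theta(\R^d).
\]
Put $\DD:=\{\theta:\|\theta\|<\sqrt2\}$. It is classical that $W_t(\theta)$ converges in $L^1$ if and only if $\theta\in\DD$ and \LL1 holds. In that case $W_\infty(\theta)>0$ a.s.\ on the survival event, and otherwise $W_\infty(\theta)=0$. (See \cite{Ky}; a projection reduces the statement to $d=1$.)

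For $d=1$ and $\theta=0$, Kang \cite{Kang} proved the central limit theorem under \LL1. Hou, Ren and Song \cite[Theorems 1.1 and 1.2]{HRS} obtained, for each $\theta\in\DD$, expansions of order $m$ in the central and the local limit theorem for $\mu^\theta_t$. They assume \LL{1+\lambda} with
\[
\lambda>\max\{3m+8,\ d(3m+5)\}\qquad\text{and}\qquad\lambda>\max\{3m+3d+8,\ d(3m+5)\},
\]
respectively.

For the total mass alone, sharper results are available. Asmussen \cite{As} characterized the almost sure polynomial rates of convergence of the Galton--Watson martingale by a logarithmic tail condition. See Liu, Ren and Song \cite{LRS} for superprocesses, and Iksanov \cite{Ik} for related results on branching random walks.

Our aim is to determine exactly when the expansions of \cite{HRS} hold. For a fixed $\theta$, the answer is a tail condition of Asmussen's type. It is the same for both expansions and does not depend on $d$ or $\theta$. Uniformity in $\theta$ can require more, and we find the exact conditions for that as well.

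\subsection{Notation}

We write $\N=\{0,1,\dots\}$ and $\mathbf 1=(1,\dots,1)$. For $\bk\in\N^d$ we use the multi-index notation $|\bk|$, $\bk!$, $x^\bk$, $D^\bk$. Inequalities between vectors are coordinatewise, which defines $(-\infty,\bb]$ and $(\ba,\bb]$. A \emph{box} is a product of $d$ intervals. The standard normal distribution function on $\R^d$ is $\Phi_d$, the semigroup of a standard Brownian motion $\mathbf B$ is $P_t$, and $\varphi_t$ is the density of $\mathbf B_t$.

A particle $u$ dies at time $d_u$ and leaves $O_u$ children. We call this the \emph{birth} $u$. There are finitely many births in any bounded time interval. The natural filtration is $(\mathcal F_t)$. For $\theta\in\R^d$ put
\[
\gamma_\theta:=1-\tfrac12\|\theta\|^2,\qquad Y_u^\theta(t):=\mathbf X_u(t)+\theta t,\qquad
w_u^\theta(t):=e^{-\gamma_\theta t-\theta\cdot Y^\theta_u(t)},
\]
so that $\mu_t^\theta=\sum_{u\in N(t)}w_u^\theta(t)\delta_{Y_u^\theta(t)}$. For a function $h$ of time and space, $\mu_t^\theta(h)$ means $\int h(t,y)\mu^\theta_t(\dd y)$.

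The constants in $\lesssim$ are deterministic. In almost sure statements, the constants in $O(\cdot)$ and the meaning of ``for large $T$'' may be random.

\subsection{Main results}

Define the space-time Hermite polynomials $h_\bk$ and the martingales of \cite{HRS} by
\begin{equation}\label{herm}
e^{x\cdot y-\|x\|^2t/2}=\sum_{\bk\in\N^d}\frac{x^\bk}{\bk!}h_\bk(t,y),\qquad M_t^{(\bk,\theta)}:=\mu_t^\theta(h_\bk).
\end{equation}
Thus $h_\bk(t,y)=t^{|\bk|/2}\prod_jH_{k_j}(y_j/\sqrt t)$, where $H_k$ is the $k$-th Hermite polynomial, and $M^{(\mathbf 0,\theta)}_t=W_t(\theta)$. The order $m\ge0$ may be any real number. With $M_\infty^{(\bk,\theta)}:=\lim_tM_t^{(\bk,\theta)}$, put
\begin{align*}
S^\theta_{m,t}(\bb)&:=\sum_{|\bk|\le m}\frac{(-1)^{|\bk|}M_\infty^{(\bk,\theta)}}{\bk!\,t^{|\bk|/2}}D^\bk\Phi_d(\bb),\\
S^\theta_{m,t}(\ba,\bb)&:=\sum_{|\bk|+|\bi|\le m}\frac{(-1)^{|\bk|}M_\infty^{(\bk,\theta)}}{\bk!\,\bi!\,t^{(|\bk|+|\bi|)/2}}D^{\bk+\bi+\mathbf 1}\Phi_d(\mathbf 0)\int_{(\ba,\bb]}x^\bi\,\dd x .
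\end{align*}
The two expansions of \cite{HRS} state that, as $t\to\infty$,
\begin{align}
\mu_t^\theta\big((-\infty,\bb\sqrt t]\big)&=S^\theta_{m,t}(\bb)+o(t^{-m/2}),\label{glob}\\
t^{d/2}\mu_t^\theta\big((\ba,\bb]\big)&=S^\theta_{m,t}(\ba,\bb)+o(t^{-m/2}).\label{loc}
\end{align}
The existence of the finite limits $M_\infty^{(\bk,\theta)}$, $|\bk|\le m$, is understood to be part of each statement. The relevant condition is
\[
\TT{m}\qquad\qquad\sum_{k>n}kp_k=o\big((\log n)^{-1-m/2}\big)\quad\text{as }n\to\infty .
\]
It follows from \LL{1+m/2}, and it implies \LL\rho\ for every $\rho<1+m/2$.

\begin{thrm}\label{thm1}
Let $\theta\in\DD$ and $m\ge0$, and assume \LL1.

(i) If \TT m holds, then almost surely \eqref{glob} holds uniformly in $\bb\in\R^d$, and \eqref{loc} holds uniformly for $\ba<\bb$ in any bounded set.

(ii) If \TT m fails, then almost surely on the survival event, \eqref{glob} holds for no $\bb$ and \eqref{loc} holds for no $\ba<\bb$.
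\end{thrm}

In particular $\lambda=m/2$ suffices in both theorems of \cite{HRS}, and no smaller $\lambda\ge0$ does. For $m=0$ we obtain the central and local limit theorems under \LL1 alone.

Theorem \ref{thm1} follows from an expansion with a deterministic correction, valid under a weaker assumption. Put
\[
\ell(x):=\E\big[L-1;\,L>e^x\big],\qquad \varepsilon_\theta(t):=\int_t^\infty\ell(\gamma_\theta s)\,\dd s .
\]

\begin{thrm}\label{thm2}
Let $\theta\in\DD$ and $m\ge0$, and assume \LL\rho\ for some $\rho\ge1$ with $\rho>(m+1)/2$. Then almost surely, with the same uniformity as in Theorem \ref{thm1}(i),
\begin{align*}
\mu_t^\theta\big((-\infty,\bb\sqrt t]\big)&=e^{\varepsilon_\theta(t)}S^\theta_{m,t}(\bb)+o(t^{-m/2}),\\
t^{d/2}\mu_t^\theta\big((\ba,\bb]\big)&=e^{\varepsilon_\theta(t)}S^\theta_{m,t}(\ba,\bb)+o(t^{-m/2}).
\end{align*}
\end{thrm}

Next we let $\theta$ vary.

\begin{thrm}\label{thm3}
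Let $\Theta\subset\DD$ be compact with non-empty interior, let $m\ge0$, and assume \LL1.

(i) The expansion \eqref{glob} holds a.s.\ uniformly in $\theta\in\Theta$ and $\bb\in\R^d$ if and only if \TT m and \LL{(m+d)/2} hold.

(ii) The expansion \eqref{loc} holds a.s.\ uniformly in $\theta\in\Theta$ and in $\ba<\bb$ in bounded sets if and only if \LL{d+m/2} holds.

(iii) $W_t(\cdot)$ converges a.s.\ uniformly on $\Theta$ if and only if \LL{d/2} holds.

\noindent In each case, if the condition fails, then uniformity in $\theta$ fails a.s.\ on the survival event, even for fixed $\ba$ and $\bb$.
\end{thrm}

Our last result concerns convergence in mean of the coefficients.

\begin{thrm}\label{thm4}
Let $\theta\in\DD$ and $\bk\in\N^d$. Then $M_t^{(\bk,\theta)}$ converges in $L^1$ if and only if \LL{1+|\bk|/2} holds.
\end{thrm}

\begin{remark}\rm
Suppose that $\sum_{k>n}kp_k\sim c(\log n)^{-1-a}$ with $a,c>0$. Then \eqref{glob} and \eqref{loc} hold exactly for $m<2a$. For $m=2a$, Theorem \ref{thm2} shows that \eqref{glob} becomes true after adding the term $ca^{-1}\gamma_\theta^{-1-a}W_\infty(\theta)\Phi_d(\bb)\,t^{-a}$ on the right.
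\end{remark}

\begin{remark}\rm
Convergence in $L^1$ under \LL\rho\ with $\rho>1+|\bk|/2$ is \cite[Proposition 2.6]{HRS}. For $d=1$, $M^{(1,\theta)}_t$ is the subcritical derivative martingale. Finding a necessary and sufficient condition for its $L^1$ convergence is listed as open by Chen and Hou \cite{CH}, who refer to \cite[Remark 4]{Ky}. By Theorem \ref{thm4} the condition is \LL{3/2}. By Theorem \ref{thm2}, almost sure convergence holds already under \LL\rho\ for some $\rho>1$.
\end{remark}

We close this section with the plan of the proofs. We truncate offspring numbers at a level depending on the weight of the parent, and keep track of the mean of what has been removed. This idea goes back to \cite{As} and, in a spatial setting, to \cite{Ik}. Here the removed mean produces the factor $e^{\varepsilon_\theta(t)}$. The remainder in either expansion is the integral against $\mu_t^\theta$ of a space-time harmonic function, and after normalization all these functions lie below one envelope. We truncate according to this envelope. The same few births are then removed for all times and all test sets, and what is left is a martingale with exponential tails. A union bound over polynomially many times, sets and tilts therefore costs only a logarithm, whereas in \cite{HRS} the discretization of time costs moments.

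Section \ref{pre} contains the decomposition and some deterministic estimates. The theorems are proved in Section \ref{main}.

\section{Preliminaries}\label{pre}

\subsection{Semimartingale decomposition}

We use three standard facts. The first is the many-to-one formula $\E\mu_t^\theta(f)=P_tf(0)$. The second is that the point process $(d_u,\mathbf X_u(d_u),O_u)$ has compensator $\dd s\sum_{u\in N(s)}\delta_{\mathbf X_u(s)}(\dd x)\,p_n$. The third is
\begin{equation}\label{speed}
\max_{u\in N(t)}\|\mathbf X_u(t)\|\le(\sqrt2+o(1))\,t\quad\text{a.s.},
\end{equation}
which follows from $\sup_tW_t(\theta)<\infty$ for $\theta$ in a countable dense subset of $\partial\DD$.

For $z>0$ define
\begin{gather*}
\psi_0(z):=z^{-1}\P(|L-1|z>1),\qquad \psi_1(z):=\E[L-1;|L-1|z>1],\\
\psi_2(z):=z\,\E[(L-1)^2;|L-1|z\le1].
\end{gather*}
These functions take values in $[0,3]$, because $\E|L-1|\le3$ and $\psi_1(z)=1$ for $z>1$.

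We call $h$ \emph{harmonic on $[r,t]$} if it is continuous on $[r,t]\times\R^d$, solves $\partial_sh+\frac12\Delta h=0$ classically for $s<t$, and has a spatial gradient that is bounded on bounded sets.

\begin{lemma}\label{dec}
Fix $\theta$. Let $h$ be harmonic on $[r,t]$ and let $z>0$ be continuous on $[r,t]\times\R^d$. Write $w_u=w_u^\theta(s)$, and write $h_u,(\nabla h)_u,z_u$ for the values at $(s,Y^\theta_u(s))$. Let $\beta\ge0$ be integrable on $[0,\infty)$ and put $\pi(s):=\exp(-\int_s^\infty\beta)$. Then for $v\in[r,t]$,
\begin{align}
\pi(v)\mu_v^\theta(h)-\pi(r)\mu_r^\theta(h)
=U_v&+\sum_{u:\,r<d_u\le v}(O_u-1)(\pi w_uh_u)(d_u)1_{\{|O_u-1|z_u(d_u)>1\}}\nonumber\\
&+\int_r^v\pi\sum_{u\in N(s)}w_uh_u\big(\beta-\psi_1(z_u)\big)\dd s,\label{dec1}
\end{align}
where $U$ is a local martingale with $U_r=0$ and predictable quadratic variation
\begin{equation}\label{dec2}
\langle U\rangle_v\le\int_r^v\sum_{u\in N(s)}w_u^2\Big(\|(\nabla h)_u-\theta h_u\|^2+h_u^2\,\frac{\psi_2(z_u)}{z_u}\Big)\dd s .
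\end{equation}
If $w_u|h_u|\le z_u$ always holds, then for $\eta\in(0,1]$ and $x>0$,
\begin{equation}\label{dec3}
\P\big(|U_v|\ge\eta\langle U\rangle_v+x/\eta\ \text{ for some }v\in[r,t]\big)\le2e^{-x}.
\end{equation}
\end{lemma}
\pf By It\^o's formula, during the life of $u$,
\[
\dd(w_uh_u)=w_u\big((\nabla h)_u-\theta h_u\big)\cdot\dd\mathbf X_u-w_uh_u\,\dd s .
\]
At time $d_u$ the process $\mu^\theta_s(h)$ jumps by $(O_u-1)w_uh_u$. Let $U$ be the integral of $\pi$ against the Brownian terms and against the compensated jumps with $|O_u-1|z_u\le1$. Since $\pi'=\beta\pi$ and $\E[L-1;|L-1|z\le1]=1-\psi_1(z)$, we get \eqref{dec1} and \eqref{dec2}.

If $w_u|h_u|\le z_u$, the jumps of $U$ are bounded by $1$. As $e^y\le1+y+y^2$ for $|y|\le1$, the processes $\exp(\pm\eta U-\eta^2\langle U\rangle)$ are non-negative supermartingales. The maximal inequality gives \eqref{dec3}, as in Freedman \cite{Fr}.
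\eop

\subsection{Some useful facts}

The function $\ell$ is non-negative, bounded and non-increasing. Condition \LL1 says that $\int_0^\infty\ell<\infty$, and \TT m says that $\ell(x)=o(x^{-1-m/2})$. Also $t\,\ell(2\gamma_\theta t)\le\varepsilon_\theta(t)$. Hence, under \LL1 and for $\theta\in\DD$,
\begin{equation}\label{Teps}
\TT m\quad\Longleftrightarrow\quad\varepsilon_\theta(t)=o(t^{-m/2}),
\end{equation}
and in that case the estimate is locally uniform in $\theta\in\DD$.

\begin{lemma}\label{window}
Let $\kappa\in(1/2,1)$ and $\gamma_*\in(0,1]$, and put
\[
\omega_\gamma(s):=3\big(\ell(\gamma s-3s^\kappa)-\ell(\gamma s+3s^\kappa)\big)+5e^{-s^\kappa}.
\]
The following hold uniformly in $\gamma\in[\gamma_*,1]$.

(i) If $s$ is large and $|\log z+\gamma s|\le2s^\kappa$, then
$\psi_0(z)+|\psi_1(z)-\ell(\gamma s)|+\psi_2(z)\le\omega_\gamma(s)$.

(ii) If \LL\rho\ holds with $\rho\ge1$, then $\int_0^\infty(1+s)^{\rho-\kappa}\omega_\gamma(s)\dd s\lesssim1$.

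(iii) For $a,b\ge0$, as $x\to\infty$,
$\int_1^\infty s^be^{\gamma s}1_{\{xs^ae^{-\gamma s}>1\}}\dd s\asymp x(\log x)^{a+b}$.
\end{lemma}
\pf (i) The values $e^{\gamma s-3s^\kappa}<L\le e^{\gamma s+3s^\kappa}$ contribute at most $\ell(\gamma s-3s^\kappa)-\ell(\gamma s+3s^\kappa)$ to each of the three terms. Smaller values satisfy $|L-1|z\le e^{-s^\kappa}$. They contribute only to $\psi_2$, and at most $3e^{-s^\kappa}$. Larger values satisfy $(L-1)z>1$ and cancel in the middle term. They contribute only to $\psi_0$, and at most $2e^{-s^\kappa}$ by Markov's inequality.

(ii) For $x\ge0$, the set $\{s:|x-\gamma s|\le3s^\kappa\}$ lies in $[0,C(1+x)]$ and has measure $\lesssim(1+x)^\kappa$. Take $x=\log L$ and use Fubini's theorem.

(iii) For large $x$ the range of integration is $[1,s_x)$, where $e^{\gamma s_x}=xs_x^a$ and $s_x\asymp\log x$. The integral is of order $s_x^be^{\gamma s_x}$.
\eop

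We treat the two expansions together by means of an index $\iota$, equal to $0$ for \eqref{glob} and to $1$ for \eqref{loc}. The envelopes are
\[
G_j(s,y):=\exp\Big(\frac{j\|y\|}{\sqrt{1+s}}\Big)+\iota\Big(\frac{1+s}{1+\|y\|^2}\Big)^{d/2},\qquad j=1,2 .
\]
Note that $\log G_j(s,\cdot)$ is $(2+d)$-Lipschitz. From \eqref{herm},
\begin{equation}\label{hbound}
|h_\bk(s,y)|+\|\nabla h_\bk(s,y)\|\lesssim(1+s)^{|\bk|/2}G_1(s,y).
\end{equation}
Put $q:=\lfloor m\rfloor+1$. For a bounded Lipschitz function $f$ define
\[
h_{f,t}(s,y):=P_{t-s}f(y)-\sum_{|\bk|\le m}\frac{D^\bk P_tf(0)}{\bk!}h_\bk(s,y).
\]
This function is harmonic on $[0,t]$ and vanishes at $(0,0)$.

\begin{lemma}\label{heat}
Let $t\ge1$ and $0\le s\le t$.

(i) $P_{t-s}[G_2(t,\cdot)]\lesssim\log(2+t)\,G_2(s,\cdot)$.

(ii) Fix $C,J>0$. Let $|f|\le1$ have Lipschitz constant at most $Ct^J$ and, if $\iota=1$, vanish outside $[-C,C]^d$. Then
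\[
t^{\iota d/2}\big(|h_{f,t}|+(1+s)^{-J-d}\|\nabla h_{f,t}\|\big)(s,y)\lesssim\Big(\frac{1+s}t\Big)^{q/2}G_1(s,y).
\]
\end{lemma}
\pf We first note that if $0\le g(y)\le(1+\|y\|^2)^{-d/2}$, then
\begin{equation}\label{maxheat}
t^{d/2}P_{t-s}g(y)\lesssim(1+\|g\|_{L^1})\Big(1+\Big(\frac{1+s}{1+\|y\|^2}\Big)^{d/2}\Big).
\end{equation}
For $s\le t/2$ this follows from $\varphi_{t-s}\lesssim t^{-d/2}$. For $s>t/2$ it is trivial if $\|y\|\le1$. If $\|y\|>1$, split $\int g(x)\varphi_{t-s}(x-y)\dd x$ at $\|x\|=\|y\|/2$. On the inner region $\varphi_{t-s}(x-y)\lesssim\|y\|^{-d}$, and on the outer region $g(x)\lesssim\|y\|^{-d}$.

(i) For the exponential term, use $\E\exp(2\|\mathbf B_{t-s}\|/\sqrt{1+t})\lesssim1$. The other term of $G_2(t,\cdot)$ is at most $1+(1+t)^{d/2}g$ with $g(y)=(1+\|y\|^2)^{-d/2}1_{\{\|y\|^2\le t\}}$. Since $\|g\|_{L^1}\lesssim\log(2+t)$, \eqref{maxheat} applies.

(ii) Write $F(s,y)=t^{\iota d/2}P_{t-s}f(y)$. Using the $L^1$ norms of the derivatives of $\varphi_{t-s}$ if $\iota=0$, and their supremum norms if $\iota=1$, we get
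\begin{equation}\label{der}
|\partial_s^jD^\bk F(s,y)|\lesssim t^{-j-|\bk|/2},\qquad s\le t/2 .
\end{equation}
The polynomial $\sum_{|\bk|\le m}D^\bk F(0,0)h_\bk/\bk!$ is the part of the Taylor series of $F$ at $(0,0)$ made of the monomials $s^jy^\bk$ with $2j+|\bk|<q$. Indeed, both polynomials are harmonic, and they agree at $s=0$.

Let $s\le t/2$. Taylor's formula, first in $y$ and then in $s$, and \eqref{der} give
\[
t^{\iota d/2}|h_{f,t}|\lesssim t^{-q/2}(\sqrt s+\|y\|)^q,\qquad
t^{\iota d/2}\|\nabla h_{f,t}\|\lesssim t^{-q/2}(\sqrt s+\|y\|)^{q-1},
\]
which implies the claim. For $s>t/2$ we bound the two parts of $h_{f,t}$ separately. The polynomial is handled by \eqref{hbound} and \eqref{der}. Moreover $\|\nabla F\|\lesssim t^{J+d}$ and $|F|\lesssim G_1$, where we use \eqref{maxheat} if $\iota=1$.
\eop

\section{Proof of the main results}\label{main}

Fix $m\ge0$ and $\iota\in\{0,1\}$, and put $\alpha:=(m+\iota d)/2$. Up to and including Proposition \ref{exp} we assume that \LL\rho\ holds for some $\rho\ge1$ with $\rho>(m+1)/2$, and that we are in one of two cases.

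\medskip
\textbf{Case A:} $\Theta$ consists of a single point of $\DD$.

\textbf{Case B:} $\Theta=\{\theta:\|\theta\|\le R\}$ with $R<\sqrt2$, and \LL{\alpha+d/2} holds.
\medskip

\noindent Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} use Case A only. All estimates below are uniform in $\theta\in\Theta$. An \emph{$\eta$-net} is a deterministic $\eta$-dense subset of $\Theta$ with $O(\eta^{-d})$ points, and \emph{dyadic} means belonging to $\{2,4,8,\dots\}$.

Choose $\kappa\in(1/2,1)$ and $\delta\in(0,1/30)$ such that
\begin{equation}\label{par}
m/2+\kappa+3\delta\le\rho,\qquad m+2\delta\le q .
\end{equation}
Define
\[
z_u^\theta(s):=(1+s)^{m/2+\delta}w_u^\theta(s)G_2(s,Y_u^\theta(s)),\qquad
\sigma_u^\theta:=|O_u-1|(1+d_u)^{-\delta}z_u^\theta(d_u).
\]
We call the birth $u$ \emph{$\theta$-large} if $|O_u-1|z_u^\theta(d_u)>1/2$, and for $I\subset[0,\infty)$ we put
\[
\Lambda^\theta(I):=\sum_{u\text{ $\theta$-large},\ d_u\in I}\sigma_u^\theta .
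\]
A particle $u\in N(s)$ is \emph{$\theta$-typical} if $\|Y_u^\theta(s)\|\le s^\kappa$. Since $\|\theta\|<2$, for $s$ larger than a constant and for $\theta$-typical $u$, Lemma \ref{window}(i) applies with $\gamma=\gamma_\theta$ to every $z\in[z_u^\theta(s),4z_u^\theta(s)]$.

We record two consequences of \eqref{speed}. First, $w_u^\theta(s)\le\exp\{-(1-\|\theta\|/\sqrt2)^2s+o(s)\}$ and $G_2(s,Y^\theta_u(s))=e^{o(s)}$. So there is $c>0$ such that a.s.
\begin{equation}\label{small}
\max_{u\in N(s)}z_u^\theta(s)=O(e^{-cs}).
\end{equation}
Second, $\nabla_\theta\log w^\theta_u=-Y_u^\theta$. So a.s., for large $T$, all $s\le T$ and all $u\in N(s)$,
\begin{equation}\label{net}
\|Y_u^\theta(s)\|\le3T,\qquad z_u^{\theta}(s)\le2z_u^{\theta'}(s)\quad\text{if }\theta,\theta'\in\Theta,\ \|\theta-\theta'\|\le T^{-2}.
\end{equation}

In Case B we need some more notation. Fix $R'\in(R,\sqrt2)$. For a birth with $d_u\ge1$, define its \emph{center} and its \emph{height} by
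\[
c_u:=-\mathbf X_u(d_u)/d_u,\qquad A_u:=|O_u-1|\,d_u^{\alpha}\,e^{-\gamma_{c_u}d_u}.
\]
Then
\begin{equation}\label{center}
Y_u^\theta(d_u)=d_u(\theta-c_u),\qquad w_u^\theta(d_u)=e^{-\gamma_{c_u}d_u-d_u\|\theta-c_u\|^2/2},
\end{equation}
and consequently
\begin{equation}\label{bump}
\sigma_u^\theta\lesssim A_u\,e^{-d_u\|\theta-c_u\|^2/4}.
\end{equation}
For $\vartheta\in\R^d$, $r<s$ and $u\in N(r)$, expanding the square gives
\[
e^{s-r}\varphi_{s-r}\big(-\vartheta s-\mathbf X_u(r)\big)\le\big(2\pi(s-r)\big)^{-d/2}e^{\gamma_\vartheta s}w_u^\vartheta(r).
\]
Hence, given $\mathcal F_r$, the mean measure of the points $(d_u,c_u,O_u)$ with $d_u\ge\max\{2r,1\}$ is at most
\begin{equation}\label{int}
s^{d/2}e^{\gamma_\vartheta s}W_r(\vartheta)\,\dd s\,\dd\vartheta\,p_n .
\end{equation}
By Lemma \ref{window}(iii) and \LL{\alpha+d/2}, for $x\in(0,1]$ and an $\mathcal F_r$-measurable set $V\subset\{\|\vartheta\|\le R'\}$,
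\begin{equation}\label{count}
\E\big[\#\{u:d_u\ge\max\{2r,1\},\ c_u\in V,\ A_u>x\}\,\big|\,\mathcal F_r\big]\lesssim x^{-2}\int_VW_r(\vartheta)\,\dd\vartheta .
\end{equation}

\begin{lemma}\label{jumps}
The following hold almost surely. In Case A there are finitely many $\theta$-large births. In Case B only finitely many births with $\|c_u\|>R'$ are $\theta$-large for some $\theta\in\Theta$, and $A_u\to0$ as $d_u\to\infty$ along the births with $\|c_u\|\le R'$. In both cases $\sup_{\theta\in\Theta}\sigma_u^\theta\to0$ as $d_u\to\infty$.
\end{lemma}
\pf In Case A, large births occur at rate $\sum_{u\in N(s)}2z_u^\theta\psi_0(2z_u^\theta)$. By the many-to-one formula and Lemma \ref{window}(i), for large $s$ the mean of this rate is
\[
\lesssim(1+s)^{m/2+\delta}\Big(\omega_{\gamma_\theta}(s)\,\E G_2(s,\mathbf B_s)+\E\big[G_2(s,\mathbf B_s);\|\mathbf B_s\|>s^\kappa\big]\Big).
\]
We have $\E G_2(s,\mathbf B_s)\lesssim\log(2+s)$ by Lemma \ref{heat}(i), and the last expectation decays faster than any power of $s$. So the mean rate is integrable at infinity, by Lemma \ref{window}(ii) and \eqref{par}.

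In Case B, \eqref{bump} and \eqref{int} with $r=0$ give
\[
\E\sum_{d_u\ge1,\ \|c_u\|>R'}(1+d_u)^\delta\sup_{\theta\in\Theta}\sigma_u^\theta
\lesssim\int_1^\infty\!\!\int_{\|\vartheta\|>R'}s^{d/2+\alpha+\delta}e^{-s(\|\vartheta\|-R)^2/4}\,\dd\vartheta\,\dd s<\infty .
\]
This is the first claim for Case B. The second follows from \eqref{count} with $r=0$.

The last assertion now follows from \eqref{bump}, because $\sigma^\theta_u\le(1+d_u)^{-\delta}$ if $u$ is not $\theta$-large.
\eop

\begin{lemma}\label{apriori}
Almost surely, $\sup_{\theta\in\Theta}\mu_t^\theta(G_2)=O(\log^3(2+t))$ for $t\ge0$.
\end{lemma}
\pf For an integer $T\ge3$ let $h(s,\cdot):=P_{T-s}[G_2(T,\cdot)]/(C\log T)$. By Lemma \ref{heat}(i) we can fix $C$ so that $0<h\le G_2$. Also $\|\nabla h\|\le(2+d)h$. For $\theta$ in a $T^{-2}$-net, apply Lemma \ref{dec} on $[0,T]$ with $\beta=0$ and $z_u=w_u^\theta G_2(s,Y_u^\theta)$. Put $\Gamma:=\sup_{v\le T}\mu_v^\theta(h)$, which is finite.

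The integral in \eqref{dec1} is non-positive. The sum in \eqref{dec1} is at most $\sum_u\sigma_u^\theta1_{\{\sigma_u^\theta>1\}}$, which is $O(1)$ by Lemma \ref{jumps}. By \eqref{small}, $z_u\le\zeta e^{-cs}$ for a finite random variable $\zeta$. So \eqref{dec2} and \LL1 give
\begin{align*}
\langle U\rangle_T&\lesssim\int_0^T\sum_{u\in N(s)}w_uh_u\big(z_u+\psi_2(z_u)\big)\dd s\\
&\le\Gamma\int_0^\infty\Big(\zeta e^{-cs}+\sum_np_n|n-1|\min\{1,|n-1|\zeta e^{-cs}\}\Big)\dd s=O(\Gamma).
\end{align*}
Use \eqref{dec3} with $\eta=1/\log T$ and $x=(2d+2)\log T$. By the Borel--Cantelli lemma, a.s.\ for large $T$ and all $\theta$ in the net,
\[
\Gamma\le O(1)+O(\Gamma/\log T)+(2d+2)\log^2T .
\]
Thus $\Gamma=O(\log^2T)$. For $t\in[T-1,T]$ and $\|y\|\le3T$ we have $G_2(t,y)\lesssim G_2(T,y)\lesssim h(t,y)\log T$, the second bound because $\log G_2(T,\cdot)$ is Lipschitz. The lemma follows from \eqref{net}.
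\eop

\begin{lemma}\label{Lambda}
Almost surely, $\sup_{\theta\in\Theta}\Lambda^\theta((t,\infty))\to0$ as $t\to\infty$. In particular $\sup_{\theta\in\Theta}\Lambda^\theta([0,\infty))<\infty$.
\end{lemma}
\pf Case A is immediate from Lemma \ref{jumps}, so consider Case B. By Lemma \ref{jumps} and \eqref{bump}, every $\theta$-large birth after some random time satisfies
\begin{equation}\label{near}
\|c_u\|\le R',\qquad d_u^{-\delta}\lesssim A_u\le1,\qquad\|\theta-c_u\|\lesssim\sqrt{(\log d_u)/d_u}.
\end{equation}
In this proof $T$ is dyadic.

\textbf{Step 1:} Fix an integer $k_0>2d/\delta$. We show that a.s., for large $T$ and all $\theta\in\Theta$, at most $k_0$ births in $(T/2,T]$ are $\theta$-large.

For $\theta'$ in a $T^{-2}$-net, let $n_T(\theta')$ be the number of births in $(T/2,T]$ such that $u$ is $\theta'$-typical at time $d_u$ and $4|O_u-1|z_u^{\theta'}(d_u)>1$. By \eqref{net} and \eqref{near}, every $\theta$-large birth in $(T/2,T]$ is counted by $n_T(\theta')$, where $\theta'$ is the point of the net nearest to $\theta$. By Lemmas \ref{window} and \ref{apriori} and \eqref{par}, the compensator $\hat n_T(\theta')$ of this count satisfies
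\[
\hat n_T(\theta')\le4\int_{T/2}^T(1+s)^{m/2+\delta}\omega_{\gamma_{\theta'}}(s)\mu_s^{\theta'}(G_2)\,\dd s=O(T^{-2\delta}\log^3T).
\]
So a.s.\ $\hat n_T(\theta')\le T^{-\delta}$ for large $T$ and all $\theta'$. For a counting process $n$ with continuous compensator $\hat n$, and for $x>1$, the process $x^ne^{-(x-1)\hat n}$ is a supermartingale. Taking $x=T^\delta$, we get
\[
\P\big(n_T(\theta')\ge k_0,\ \hat n_T(\theta')\le T^{-\delta}\big)\le e\,T^{-\delta k_0}.
\]
This is summable over $\theta'$ and $T$, which proves the claim.

\textbf{Step 2:} We show that a large birth is not followed by high births with a nearby center. Consider the births with $1\le d_u\le T$, $\|c_u\|\le R'$ and $A_u>T^{-2\delta}$. By \eqref{count} with $r=0$ and Markov's inequality, a.s.\ there are at most $T^{5\delta}$ of them for large $T$. Let $V_T$ be the set of $\vartheta$ with $\|\vartheta\|\le R'$ that lie within $T^{-1/3}$ of one of their centers. Its volume is $O(T^{5\delta-1/3})$.

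Let $E_T$ be the event that some birth has $d_u\ge2T$, $c_u\in V_T$ and $A_u>T^{-\delta}$. By \eqref{count}, and Lemma \ref{apriori} with $R'$ in place of $R$, a.s.\ for large $T$,
\[
\P(E_T\,|\,\mathcal F_T)=O(T^{7\delta-1/3}\log^3T)\le T^{-\delta}.
\]
Since $\P\big(E_T\cap\{\P(E_T|\mathcal F_T)\le T^{-\delta}\}\big)\le T^{-\delta}$, only finitely many $E_T$ occur.

\textbf{Step 3:} Let $t$ be large and dyadic, and let $\theta\in\Theta$. List as $T_1<T_2<\cdots$ the dyadic $T>t$ for which $(T/2,T]$ contains a $\theta$-large birth. A $\theta$-large birth in $(T_{i+2}/2,T_{i+2}]$ occurs after time $2T_i$, and by \eqref{near} its center lies in $V_{T_i}$. By Step 2 its height is at most $T_i^{-\delta}$. So Step 1 and \eqref{bump} give
\[
\Lambda^\theta((t,\infty))\lesssim\sup_{d_u>t}\sigma_u^\theta+\sum_iT_i^{-\delta}\lesssim\sup_{d_u>t}\sigma_u^\theta+t^{-\delta}.
\]
This tends to $0$ uniformly in $\theta$ by Lemma \ref{jumps}.
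\eop

We now come to the main estimate. Put $\nu_t^\theta:=e^{-\varepsilon_\theta(t)}\mu_t^\theta$.

\begin{prop}\label{key}
Let $K\ge0$. For each dyadic $T$, let $\mathcal H_T$ be a deterministic family of $O(T^K)$ functions $h$, each harmonic on some interval $[r,t]\subset[0,T]$ and satisfying there
\begin{equation}\label{env}
|h|+(1+s)^{-K}\|\nabla h\|\le(1+s)^{m/2+\delta}G_1 .
\end{equation}
Then a.s., as $T\to\infty$, uniformly in $\theta\in\Theta$, $h\in\mathcal H_T$ and $v\in[r,t]$,
\[
|\nu_v^\theta(h)-\nu_r^\theta(h)|\le2\int_{(r,v]}(1+s)^\delta\Lambda^\theta(\dd s)+O(\log T).
\]
\end{prop}
\pf Apply Lemma \ref{dec} with $\beta(s)=\ell(\gamma_\theta s)$ and $z_u=z_u^\theta$. By \eqref{env} we have $w_u|h_u|\le z_u$. Moreover, both $\langle U\rangle_t$ and the absolute value of the integral in \eqref{dec1} are at most a constant times
\[
Q^\theta:=\int_0^\infty(1+s)^{m/2+\delta}\sum_{u\in N(s)}w^\theta_u(s)G_1(s,Y^\theta_u(s))\,\chi_u(s)\,\dd s,
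\]
where
\[
\chi_u(s):=|\psi_1(z_u)-\ell(\gamma_\theta s)|+\psi_2(z_u)+(1+s)^{2K}z_u .
\]
Note that $Q^\theta$ depends neither on $h$ nor on $T$.

Let $s$ be large. If $u$ is $\theta$-typical, then $\chi_u\le\omega_{\gamma_\theta}(s)+e^{-cs/2}$ by Lemma \ref{window}(i) and \eqref{small}. Otherwise $\chi_u\le7$, and $G_1\le2e^{-s^\kappa/\sqrt{1+s}}G_2$ at $(s,Y^\theta_u(s))$. So the integrand of $Q^\theta$ is at most
\[
(1+s)^{m/2+\delta}\Big(\omega_{\gamma_\theta}(s)+e^{-cs/2}+14e^{-s^\kappa/\sqrt{1+s}}\Big)\mu_s^\theta(G_2).
\]
By Lemma \ref{apriori}, Lemma \ref{window}(ii) and \eqref{par}, we get $\sup_{\theta\in\Theta}Q^\theta<\infty$ a.s.

Take a $T^{-K-m-3}$-net. The number of pairs $(\theta',h)$, with $\theta'$ in the net and $h\in\mathcal H_T$, is polynomial in $T$. Use \eqref{dec3} with $\eta=1$ and $x$ a large multiple of $\log T$. By the Borel--Cantelli lemma, a.s.\ for all these pairs and all $v$,
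\begin{equation}\label{onnet}
|\nu_v^{\theta'}(h)-\nu_r^{\theta'}(h)|\le\sum_{r<d_u\le v}|O_u-1|z_u^{\theta'}(d_u)1_{\{|O_u-1|z^{\theta'}_u(d_u)>1\}}+O(\log T).
\end{equation}
Given $\theta\in\Theta$, let $\theta'$ be the nearest point of the net. By \eqref{net}, the births contributing to \eqref{onnet} are $\theta$-large, and the sum is at most $2\int_{(r,v]}(1+s)^\delta\Lambda^\theta(\dd s)$.

It remains to replace $\theta'$ by $\theta$ on the left. For $v\le T$, the function $\varepsilon_\theta(v)=\gamma_\theta^{-1}\int_{\gamma_\theta v}^\infty\ell$ has Lipschitz constant $O(T)$ in $\theta$. By \eqref{env}, \eqref{net} and Lemma \ref{apriori}, $\theta\mapsto\nu_v^\theta(h)$ therefore has Lipschitz constant $O(T^{K+m/2+\delta+1}\log^3T)$. The replacement costs $O(1)$.
\eop

\begin{prop}\label{exp}
Almost surely, the following hold uniformly in $\theta\in\Theta$.

(i) For $|\bk|\le m$, $M_t^{(\bk,\theta)}$ converges to a limit that is bounded on $\Theta$, and
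\[
\nu_t^\theta(h_\bk)=M_\infty^{(\bk,\theta)}+o(t^{-(m-|\bk|)/2}).
\]

(ii) Uniformly over all boxes $E$ if $\iota=0$, and over all boxes $E$ in a given bounded set if $\iota=1$,
\[
\nu_t^\theta(E)=\sum_{|\bk|\le m}\frac{(-1)^{|\bk|}}{\bk!}M_\infty^{(\bk,\theta)}\int_ED^\bk\varphi_t(x)\,\dd x+o(t^{-\alpha}).
\]
\end{prop}
\pf (i) By \eqref{hbound}, a fixed multiple of $T^{(m-|\bk|)/2+\delta}h_\bk$ satisfies \eqref{env} on $[T/2,T]$. Proposition \ref{key} gives
\[
\sup_{T/2\le v\le T}|\nu_v^\theta(h_\bk)-\nu_{T/2}^\theta(h_\bk)|
=T^{-(m-|\bk|)/2}\,O\Big(\Lambda^\theta((T/2,T])+T^{-\delta}\log T\Big).
\]
Sum over dyadic $T$ and use Lemma \ref{Lambda}. This shows that $\nu_t^\theta(h_\bk)$ converges uniformly at the stated rate. The limit is continuous on $\Theta$, hence bounded. Since $\varepsilon_\theta(t)\to0$ uniformly, $M_t^{(\bk,\theta)}$ converges uniformly to the same limit.

(ii) Define
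\[
g_t^\theta:=\sum_{|\bk|\le m}\frac{(-1)^{|\bk|}}{\bk!}\nu_t^\theta(h_\bk)D^\bk\varphi_t,\qquad
\mathcal R_t^\theta(f):=\nu_t^\theta(f)-\int fg_t^\theta\,\dd x .
\]
By (i), $|g^\theta_t|=O(\varphi_{2t})$ for $t\ge1$. For the boxes considered, $|\int_ED^\bk\varphi_t|\lesssim t^{-(|\bk|+\iota d)/2}$. So, again by (i), it is enough to prove that $\mathcal R_t^\theta(1_E)=o(t^{-\alpha})$.

Fix an integer $J>\alpha$, and let $t\in[T/2,T]$ with $T$ dyadic. Consider the functions on $\R$ that equal $1$ on a set of consecutive points of the grid $T^{-J}\mathbb Z\cap[-T,T]$ and $0$ on the other grid points, are linear in between, and are constant on $(-\infty,-T]$ and on $[T,\infty)$. Let $\mathcal C_T$ be the family of tensor products of $d$ such functions. If $\iota=1$, keep only those supported in a fixed, sufficiently large cube. The family $\mathcal C_T$ has polynomial size, and its members have Lipschitz constant $\lesssim T^J$. For large $T$ and each box $E$ under consideration, there are $f^\pm\in\mathcal C_T$ with
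\[
f^-\le1_E\le f^+,\qquad\int(f^+-f^-)\varphi_{2t}\,\dd x\lesssim T^{-J}.
\]
As $\nu_t^\theta$ is a positive measure,
\begin{equation}\label{br}
\mathcal R_t^\theta(f^-)-O(T^{-J})\le\mathcal R_t^\theta(1_E)\le\mathcal R_t^\theta(f^+)+O(T^{-J}).
\end{equation}

Let $f\in\mathcal C_T$, and let $t'$ be the first point of $T^{-4J}\mathbb Z$ with $t'\ge t$. We have $\|P_{t'-t}f-f\|_\infty\lesssim T^{-J}$. Also $D^\bk P_tf(0)=(-1)^{|\bk|}\int fD^\bk\varphi_t$, and this has a bounded derivative in $t\ge1$. Hence, by (i),
\begin{equation}\label{grid}
\mathcal R_t^\theta(f)=\nu_t^\theta(h_{f,t'})+O(T^{-J}).
\end{equation}
By Lemma \ref{heat}(ii) and $m+2\delta\le q$, a fixed multiple of $T^{\alpha+\delta}h_{f,t'}$ satisfies \eqref{env} on $[0,t']$ for any $K\ge J+d$. There are polynomially many pairs $(f,t')$, and $\nu_0^\theta(h_{f,t'})=0$. Apply Proposition \ref{key} and split its integral at $\sqrt T$. This gives
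\[
T^\alpha|\nu_t^\theta(h_{f,t'})|=O\Big(T^{-\delta/2}\Lambda^\theta([0,\infty))+\Lambda^\theta((\sqrt T,\infty))+T^{-\delta}\log T\Big),
\]
which tends to $0$ by Lemma \ref{Lambda}. Together with \eqref{br} and \eqref{grid}, this proves (ii).
\eop

\noindent\textbf{Proof of Theorem \ref{thm2}:}
Use Proposition \ref{exp} in Case A. For $\iota=0$ and $E=(-\infty,\bb\sqrt t]$ we have $\int_ED^\bk\varphi_t=t^{-|\bk|/2}D^\bk\Phi_d(\bb)$. For $\iota=1$ and $E=(\ba,\bb]$, Taylor's formula gives
\begin{align*}
t^{d/2}\int_ED^\bk\varphi_t\,\dd x&=t^{-|\bk|/2}\int_E(D^{\bk+\mathbf 1}\Phi_d)(x/\sqrt t)\,\dd x\\
&=\sum_{|\bi|\le m-|\bk|}\frac{D^{\bk+\bi+\mathbf 1}\Phi_d(\mathbf 0)}{\bi!\,t^{(|\bk|+|\bi|)/2}}\int_Ex^\bi\,\dd x+O(t^{-q/2}).
\end{align*}
It remains to multiply by the bounded factor $e^{\varepsilon_\theta(t)}$.
\eop

\noindent\textbf{Proof of Theorem \ref{thm1}:}
(i) Conditions \LL1 and \TT m imply the hypothesis of Theorem \ref{thm2}. By \eqref{Teps}, $e^{\varepsilon_\theta(t)}=1+o(t^{-m/2})$, and the assertion follows.

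(ii) Since \LL1 implies \TT0, there are $0\le m'<m''\le m$ with $m''-m'\le1/2$ such that \TT{m'} holds and \TT{m''} fails. As $(m''+1)/2<1+m'/2$, Theorem \ref{thm2} applies at order $m''$. Fix an outcome for which its conclusion holds and $W_\infty(\theta)>0$.

Suppose that \eqref{glob} holds for some $\bb$. Then it also holds at order $m''$, and so
\[
(e^{\varepsilon_\theta(t)}-1)\,S^\theta_{m'',t}(\bb)=o(t^{-m''/2}).
\]
Since $S^\theta_{m'',t}(\bb)\to W_\infty(\theta)\Phi_d(\bb)>0$, we get $\varepsilon_\theta(t)=o(t^{-m''/2})$. By \eqref{Teps} this is \TT{m''}, a contradiction. The same argument applies to \eqref{loc}, because $S^\theta_{m'',t}(\ba,\bb)$ also has a positive limit.
\eop

\noindent\textbf{Proof of Theorem \ref{thm3}:}
Take $\iota=0$ for (i), $\iota=1$ for (ii), and $\iota=m=0$ for (iii). In each part the moment condition is then \LL{\alpha+d/2}.

\emph{Sufficiency.} In all three parts \TT m holds. Enlarging $\Theta$ to a ball, we are in Case B. Parts (i) and (ii) follow from Proposition \ref{exp}(ii) and \eqref{Teps}, as in the two preceding proofs. Part (iii) follows from Proposition \ref{exp}(i).

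\emph{Necessity.} The necessity of \TT m in (i) is Theorem \ref{thm1}(ii). Suppose that \LL{\alpha+d/2} fails. Choose concentric closed balls $V'\subsetneq V$ of positive radii in the interior of $\Theta$. We claim that a.s.\ on the survival event, infinitely many births have $c_u\in V$ and $A_u>1$.

Let $\vartheta\in V'$, let $s$ be large, and let $u\in N(s)$ satisfy $Y_u^\vartheta(s)\in(0,1]^d$. Then $\xi:=-\mathbf X_u(s)/s$ lies in $V$, $|\gamma_\xi-\gamma_\vartheta|s\lesssim1$, and $w_u^\vartheta(s)\lesssim e^{-\gamma_\vartheta s}$. For a given $u$, the set of such $\vartheta$ has volume at most $s^{-d}$. So, for some constants $c_0,s_0>0$, the compensator of the number of births in question is at least
\[
c_0\int_{V'}\dd\vartheta\int_{s_0}^\infty s^de^{\gamma_\vartheta s}\,\mu_s^\vartheta\big((0,1]^d\big)\,
\P\big(c_0|L-1|s^\alpha e^{-\gamma_\vartheta s}>1\big)\,\dd s .
\]
By Theorem \ref{thm1}(i) at order $0$ and Fubini's theorem, a.s.\ on the survival event, $s^{d/2}\mu_s^\vartheta((0,1]^d)$ has a positive limit for almost every $\vartheta\in V'$. For these $\vartheta$ the inner integral is infinite, by Lemma \ref{window}(iii). L\'evy's extension of the Borel--Cantelli lemma now gives the claim.

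Let $E_t=(-\infty,\bb\sqrt t]$ in (i), $E_t=(\ba,\bb]$ in (ii), and $E_t=\R^d$ in (iii). Take a late birth $u$ as in the claim. Choose $\theta$ such that $d_u(\theta-c_u)$ lies in the interior of $E_{d_u}$ and has norm $\lesssim\sqrt{d_u}$. Then $\theta\in\Theta$. There is an open set of such $\theta$, so we may also require that no $Y_v^\theta(d_u)$, $v\in N(d_u)$, lies on the boundary of $E_{d_u}$. By \eqref{center}, the function $t\mapsto t^\alpha\mu_t^\theta(E_t)$ has at time $d_u$ a jump of size
\[
A_ue^{-d_u\|\theta-c_u\|^2/2}\ge c_1,
\]
where $c_1>0$ does not depend on $u$. If the uniform statement were true, this function would differ from a continuous function of $t$ by $o(1)$, uniformly in $\theta\in\Theta$. This is a contradiction.
\eop

\noindent\textbf{Proof of Theorem \ref{thm4}:}
Write $M_t=M_t^{(\bk,\theta)}$. This is a martingale, by the many-to-one formula. For any $c>0$, \LL{1+|\bk|/2} is equivalent to
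\begin{equation}\label{intcond}
\int_0^\infty s^{|\bk|/2}\ell(cs)\,\dd s<\infty .
\end{equation}

\emph{Sufficiency.} Choose $p>1$ with $p\|\theta\|^2<2$. Put $c:=(p-1)(1-p\|\theta\|^2/2)/(2p)$ and $\zeta:=\sup_sW_s(p\theta)^{1/p}$. The maximal inequality gives $\P(\zeta>x)\le x^{-p}$, so $\E\zeta<\infty$. Since $\sum_uw_u^\theta(s)^p=e^{-2pcs}W_s(p\theta)$, we have $w_u^\theta(s)\le\zeta e^{-2cs}$.

Apply Lemma \ref{dec} with $h=h_\bk$, $\beta=0$ and $z=e^{-cs}$. The sum and the integral in \eqref{dec1} each have expected total variation at most $\int_0^\infty\ell(cs)\,\E|h_\bk(s,\mathbf B_s)|\,\dd s$, which is finite by \eqref{intcond}. By \eqref{dec2},
\[
\langle U\rangle_\infty\lesssim\zeta\int_0^\infty e^{-cs}\int(1+s+\|y\|)^{2|\bk|}\mu_s^\theta(\dd y)\,\dd s .
\]
The right side is a product of two integrable random variables. Hence $\E\sup_v|U_v|\lesssim\E\langle U\rangle_\infty^{1/2}<\infty$. So $\E\sup_t|M_t|<\infty$, and $M_t$ converges in $L^1$.

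\emph{Necessity.} Suppose that $M_t$ converges in $L^1$. We first prove \LL1. Condition on the event that the initial particle is alive at time $1$, and write $Y$ and $w$ for its values of $Y^\theta_u(1)$ and $w^\theta_u(1)$. By \eqref{herm},
\[
M_{1+t}=\sum_{\bi\le\bk}\binom{\bk}{\bi}\,w\,h_\bi(1,Y)\,\widetilde M_t^{(\bk-\bi,\theta)},
\]
where the $\widetilde M$ are built from a copy of the process that is independent of $Y$. The variables $w\,h_\bi(1,Y)$, $\bi\le\bk$, are linearly independent integrable functions of $Y$. So there is a bounded $f$ such that $f(Y)\,w\,h_\bi(1,Y)$ has mean $1_{\{\bi=\bk\}}$. Multiplying by $f(Y)$ and integrating out $Y$, we see that $\widetilde M_t^{(\mathbf 0,\theta)}$ converges in $L^1$. Thus \LL1 holds.

Since $\sup_t|M_t|<\infty$ a.s., we can choose $C>1$ such that $\tau:=\inf\{t:|M_t|>C\}$ is infinite with positive probability on the survival event. On $[0,\tau]$, a jump of $M$ of size larger than $2C$ can occur only at $\tau$. So the expected sum of the sizes of such jumps is at most $C+\sup_t\E|M_t|$. By the compensation formula, a.s.
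\begin{equation}\label{fin}
\int_0^\tau\sum_{u\in N(s)}x_u(s)\sum_np_n|n-1|1_{\{|n-1|x_u(s)>2C\}}\,\dd s<\infty,
\end{equation}
where $x_u(s):=w_u^\theta(s)|h_\bk(s,Y_u^\theta(s))|$.

Take a box $E=(\ba,\bb]$ on which $|h_\bk(1,\cdot)|$ is bounded away from $0$. If $Y_u^\theta(s)\in\sqrt sE$ and $s$ is large, then $x_u(s)\gtrsim s^{|\bk|/2}w_u^\theta(s)$, and $(n-1)x_u(s)>2C$ for all $n>e^{2s}$. So the integrand in \eqref{fin} is
\[
\gtrsim s^{|\bk|/2}\ell(2s)\,\mu_s^\theta(\sqrt sE).
\]
By Theorem \ref{thm1}(i) at order $0$, $\mu_s^\theta(\sqrt sE)$ has a positive limit a.s.\ on the survival event. Hence \eqref{intcond} holds with $c=2$.
\eop

\end{document}
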